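\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\steinerc}[2]{$(#1,#2)$-Steiner-Connectivity Preservation}
\newcommand{\globalc}[2]{$(#1,#2)$-Global-Connectivity Preservation}
\newcommand{\scp}[2]{$(#1,#2)$-SCP}
\newcommand{\gcp}[2]{$(#1,#2)$-GCP}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Protecting a Graph Against Two Edge Failures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \steinerc{p}{q}, one pays to make edges immune to failure, so that given terminal pairs stay $p$-edge-connected whenever at most $q$ of the other edges fail. Hommelsheim, Liu, Megow and Zhang proved that an optimal solution can be found in polynomial time for $q=1$, for $(p,q)=(1,2)$, and, if all vertex pairs are terminal pairs, for $(p,q)=(2,2)$. We give a short proof of their theorem that relies only on minimum cuts and weighted matching. For $(1,2)$, it suffices to group the edges by two labels. For $(2,2)$, one uncrossing lemma justifies one contraction rule, with no reduction to $3$-edge-connected graphs and no tree representation of cuts. The same argument solves the global problem for $q=2$ and every even $p$, which their paper left open.
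\end{abstract}

\section{Introduction}
\label{sec:intro}

A network can be made more reliable by reinforcing some of the links it already has. Hommelsheim, Liu, Megow and Zhang~\cite{HLMZ25} formalized this task as \emph{\steinerc{p}{q} (\scp{p}{q})}. An instance consists of an undirected multigraph $G=(V,E)$, nonnegative edge costs $c$, and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. A set $X\subseteq E$ of \emph{protected} edges is \emph{feasible} if $G-F$ contains $p$ edge-disjoint $s_i$-$t_i$-paths for every $i$ and every $F\subseteq E\setminus X$ with $|F|\le q$. We seek a feasible set of minimum cost. In \emph{\globalc{p}{q} (\gcp{p}{q})}, every two vertices form a terminal pair.

Both problems are NP-hard in general. The main theorem of~\cite{HLMZ25} identifies three tractable cases.

\begin{theorem}[{\cite[Theorem~1]{HLMZ25}}]
\label{thm:main}
The following problems can be solved exactly in polynomial time: \scp{p}{1} for every $p\ge 1$, \scp{1}{2}, and \gcp{2}{2}.
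\end{theorem}

\subsection{Our Contribution}

We give a simpler proof of Theorem~\ref{thm:main}. The case $q=1$ is immediate, both here and in~\cite{HLMZ25}. For $q=2$, feasibility is a matter of pairwise conflicts between unprotected edges, and we work with these conflicts directly.

For \scp{1}{2}, the original proof eliminates bridges and splits the graph into a ring of $2$-edge-connected pieces. It then solves Steiner Forest on the ring and recurses on the pieces, after adding auxiliary edges and terminals. We replace all of this by an explicit description of the conflicts: each edge gets two labels, and two edges conflict exactly when their first labels agree and their second labels differ. An optimal solution can be read off from the labels.

For \gcp{2}{2}, the original proof has three stages. A case analysis of the cuts that meet a $2$-edge-cut reduces the problem to $3$-edge-connected graphs. The tree representation of minimum cuts~\cite{DKL76} then turns it into packing weighted paths in a tree. Finally, a dynamic program solves the packing problem using matchings. We keep only the matchings. The key observation is that cuts of size $2$ need not be removed. All their edges must be protected anyway, so we can uncross other cuts along them without losing a conflict (Lemma~\ref{lem:uncross}). Consequently, inside a minimal non-singleton vertex set with at most three outgoing edges, the problem is just a matching problem. We solve it, contract the set, and repeat.

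The only property of the number $2$ that this argument uses is that it is even. We therefore obtain a stronger statement with no additional work.

\begin{theorem}
\label{thm:even}
\gcp{p}{2} can be solved exactly in polynomial time for all even $p$, even if $p$ is part of the input.
\end{theorem}

For even $p\ge4$, a remark in~\cite[Section~3.3]{HLMZ25} covers $(p+1)$-edge-connected graphs and leaves the general case open, because the first stage of the original proof is not known to extend.

\subsection{Related Work}

Several ideas come from~\cite{HLMZ25}: the description of the optimum for $q=1$, maximizing the cost of the unprotected edges, and the use of weighted matching. That paper also views \gcp{1}{2} as Vertex Cover in a graph of pairwise conflicts. Earlier, Bienstock and Diaz~\cite{BD93} solved the case $p=1$, $q\le2$ in which all pairs from one terminal set must stay connected.

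Detecting cuts through labels derived from the cycle space is a standard technique; see Pritchard and Thurimella~\cite{PT11}. Dory and Parter~\cite{DP21} combine it with a parity test along paths to decide whether a cut separates two vertices. Lemma~\ref{lem:labels} is a deterministic form of these tests for two edges.

Our weight update is the one Tarjan~\cite{Tar85} uses for independent sets across a clique separator. His paper also treats edge intersection graphs of paths in a tree, so it could replace the third stage of the original proof, though not the first two. Contracting one side of a $3$-edge-cut and adjusting the weights on the cut appears in work of Cornu\'ejols, Naddef and Pulleyblank~\cite{CNP85} on the traveling salesman problem. Closest to our algorithm is that of Boyd, Iwata and Takazawa~\cite{BIT13} for minimum-weight $2$-factors covering all $3$-edge-cuts of a bridgeless cubic graph.

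Lemma~\ref{lem:uncross} adapts the classical parity proof that minimum cuts of odd size do not cross~\cite{DKL76}. Cuts with one edge more than the minimum may cross, and Dinitz and Nutov~\cite{DN95} describe their structure in full. None of the results mentioned in this subsection is assumed below.

\section{Preliminaries: Notation, Tools, Conflict Formulation}
\label{sec:prelim}

\textbf{Graph notation.\ }
We discard loops and terminal pairs with $s_i=t_i$, and we scale the costs to integers. For $S\subseteq V$, let $E[S]$ be the set of edges with both ends in $S$, and let the \emph{cut} $\delta(S)$ be the set of edges with exactly one end in $S$. We call $d(S)=|\delta(S)|$ the \emph{degree} of $S$. The set $S$ and its cut are \emph{separating} if $S$ contains exactly one vertex of some terminal pair. Considering each edge on its own shows that
\begin{align}
\delta(S\sd T)&=\delta(S)\sd\delta(T), \label{eq:xor}\\
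d(S\cap T)+d(S\cup T)&\le d(S)+d(T), \label{eq:submod}
\end{align}
where $\sd$ is the symmetric difference. The graph $G/S$ arises by deleting $E[S]$ and merging $S$ into one vertex. Its cuts are exactly the cuts $\delta(T)$ of $G$ with $T\subseteq V\setminus S$.

\medskip
\noindent\textbf{Tools.\ }
We use Menger's theorem and two classical algorithms. A minimum cut between two disjoint nonempty vertex sets can be found in polynomial time~\cite{FF56}. So can a maximum-weight matching in a multigraph with integer edge weights~\cite{Edm65}.

\medskip
\noindent\textbf{A formulation by conflicts.\ }
If some separating cut has fewer than $p$ edges, no solution is feasible. We test this first, and assume from now on that every separating cut has at least $p$ edges.

An edge is \emph{free} if it lies in no separating cut of size $p$. Two distinct free edges \emph{conflict} if some separating cut of size $p+1$ contains both. A set of edges is \emph{independent} if all its edges are free and no two of them conflict.

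\begin{proposition}
\label{prop:conflict}
Let $U\subseteq E$. For $q=1$, the set $E\setminus U$ is feasible if and only if all edges of $U$ are free. For $q=2$, it is feasible if and only if $U$ is independent. The free edges and the conflicts can be computed in polynomial time.
\end{proposition}

\begin{proof}
Call $F\subseteq E$ \emph{harmful} if some terminal pair has fewer than $p$ edge-disjoint paths in $G-F$. By Menger's theorem, this means that $|\delta(S)\setminus F|<p$ for some separating $S$, which we can test with one minimum cut per terminal pair. Thus $\{e\}$ is harmful exactly when $e$ is not free. A separating cut containing a free edge has at least $p+1$ edges, so a pair of free edges is harmful exactly when they conflict. Finally, $E\setminus U$ is feasible exactly when $U$ has no harmful subset of size at most $q$.
\end{proof}

For $q=2$, our task is therefore to find an independent set of maximum cost.

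\section{Exact Algorithms for $q\le 2$}
\label{sec:exact}

Theorems~\ref{thm:p1}, \ref{thm:12} and~\ref{thm:p2} below give the three parts of Theorem~\ref{thm:main}. The last one also gives Theorem~\ref{thm:even}.

\subsection{\steinerc{p}{1}}

\textbf{Algorithm 1.\ } Protect exactly the edges that are not free.

\begin{theorem}
\label{thm:p1}
Algorithm 1 solves \scp{p}{1} in polynomial time.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conflict}, this set is feasible, is contained in every feasible set, and can be computed in polynomial time.
\end{proof}

\subsection{\steinerc{1}{2}}

Let $p=1$. Fix a maximal spanning forest of $G$, and an $s_i$-$t_i$-path $P_i$ for each $i$. Each edge outside the forest closes a \emph{fundamental cycle} with it; call these cycles $C_1,\dots,C_r$. We give every edge $e$ the two labels
\[
a(e)=\{j\mid e\in C_j\}\qquad\text{and}\qquad b(e)=\{i\mid e\in P_i\}.
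\]

\begin{lemma}
\label{lem:labels}
Two distinct free edges $e,f$ conflict if and only if $a(e)=a(f)$ and $b(e)\ne b(f)$.
\end{lemma}

\begin{proof}
Every cut meets every cycle in an even number of edges. Conversely, suppose that $F\subseteq E$ meets every $C_j$ in an even number of edges. Working outwards from a root in each tree, choose $S$ so that $\delta(S)$ and $F$ contain the same forest edges. Both sets meet $C_j$ evenly, so they also agree on its unique non-forest edge. Thus $F=\delta(S)$.

It follows that $\{e,f\}$ is a cut $\delta(S)$ if and only if $a(e)=a(f)$. In that case, $S$ separates $s_i$ from $t_i$ if and only if $P_i$ crosses $\delta(S)$ an odd number of times, that is, contains exactly one of $e$ and $f$. This happens for some $i$ if and only if $b(e)\neq b(f)$.
\end{proof}

\noindent\textbf{Algorithm 2.\ } Partition the free edges into \emph{classes} by the label $a$, and partition each class into \emph{groups} by the label $b$. In each class, leave one group of maximum total cost unprotected. Protect all other edges of $G$.

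\begin{theorem}
\label{thm:12}
Algorithm 2 solves \scp{1}{2} in polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:labels}, a set of free edges is independent if and only if it meets at most one group in each class. As costs are nonnegative, the unprotected edges form an independent set of maximum cost. The labels and groups are clearly computable in polynomial time.
\end{proof}

\subsection{\globalc{p}{2} for even $p$}

Let $p$ be even. Now every nonempty proper subset of $V$ is separating, so $G$ is $p$-edge-connected. We first show that every conflict has a witness on one side of any given small cut.

\begin{lemma}
\label{lem:uncross}
Let $S\subseteq V$ with $d(S)\le p+1$. If $e$ and $f$ conflict, then there is a set $T$ with $d(T)=p+1$ and $e,f\in\delta(T)$ such that $T\subseteq S$ or $T\subseteq V\setminus S$.
\end{lemma}

\begin{proof}
Take any $T$ with $d(T)=p+1$ and $e,f\in\delta(T)$; its complement has the same properties. The sets $S$ and $T$ divide $V$ into four \emph{corners}, where $S\cap T$ is \emph{opposite} to $V\setminus(S\cup T)$, and $S\setminus T$ is opposite to $T\setminus S$. If a corner is empty, then $T$ or its complement is itself a corner, and we are done.

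Otherwise, every corner has degree at least $p$. By~\eqref{eq:submod}, applied to $S,T$ and to $S,V\setminus T$, the degrees of opposite corners sum to at most $2p+2$. So every corner has degree $p$, $p+1$ or $p+2$. Since $d(T)$ is odd, \eqref{eq:xor} shows that $T$ consists of one corner of even degree and one of odd degree, and so does its complement. A corner of even degree has degree $p$ or $p+2$, and in the second case the opposite corner has degree $p$.

Hence some corner $Q$ has degree $p$. Complementing $T$ if necessary, we may assume $Q\subseteq T$. The corner $T\setminus Q$ then has odd degree, which must be $p+1$. As $e$ and $f$ are free, they do not lie in $\delta(Q)$, so both lie in $\delta(T)\sd\delta(Q)=\delta(T\setminus Q)$. Thus $T\setminus Q$ is the required set.
\end{proof}

Call $S\subseteq V$ \emph{thin} if $|S|\ge2$ and $d(S)\le p+1$. In particular, $V$ itself is thin if $|V|\ge 2$. Since every cut of $G/S$ is a cut of $G$, the graph $G/S$ is again $p$-edge-connected (or a single vertex), and free edges outside $E[S]$ remain free in it.

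\begin{lemma}
\label{lem:local}
Let $S$ be an inclusion-wise minimal thin set, and let $e,f$ be distinct free edges.
\begin{itemize}
\item[(i)] If $e\in E[S]$, then $e$ and $f$ conflict if and only if they share an endpoint of degree $p+1$.
\item[(ii)] If $e,f\in\delta(S)$, then $d(S)=p+1$, so $e$ and $f$ conflict.
\item[(iii)] If $e,f\notin E[S]$, then they conflict in $G$ if and only if they conflict in $G/S$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) holds because a cut containing a free edge has more than $p$ edges. The ``if'' directions of (i) and (iii) are immediate. For the converses, suppose that $e$ and $f$ conflict in $G$, and take $T$ from Lemma~\ref{lem:uncross}.

In (i), $T$ contains exactly one end of $e$, so it is a nonempty proper subset of $S$. By the minimality of $S$, it consists of a single vertex. This vertex has degree $p+1$ and is an endpoint of both edges.

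In (iii), either $T\subseteq V\setminus S$, so that $\delta(T)$ is a cut of $G/S$, or $T\subseteq S$. In the latter case $e$ and $f$ lie in $\delta(S)$, which is a cut of $G/S$ and has size $p+1$ by (ii).
\end{proof}

The following algorithm finds a maximum-weight independent subset of a given set $A$ of free edges, for integer weights $w$ of arbitrary sign. To solve \gcp{p}{2}, we call it with the set of all free edges and $w=c$, and we protect the complement of its output.

\medskip
\noindent\textbf{Algorithm 3.\ } On input $(G,A,w)$, return $\emptyset$ if $A=\emptyset$. Otherwise:
\begin{enumerate}
\item Find an inclusion-wise minimal thin set $S$, and let $I=A\cap E[S]$.
\item Find a maximum-weight independent set $M\subseteq I$. For each $e\in A\cap\delta(S)$, find a maximum-weight independent set $M_e$ among the edges of $I$ that do not conflict with $e$.
\item Let $w'(e)=w(e)+w(M_e)-w(M)$ for $e\in A\cap\delta(S)$, and $w'(e)=w(e)$ for all other $e\in A\setminus I$. Recursively solve $(G/S,\,A\setminus I,\,w')$, obtaining $U$.
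\item If $U$ contains an edge $e\in\delta(S)$, return $U\cup M_e$. Otherwise, return $U\cup M$.
\end{enumerate}

\begin{theorem}
\label{thm:p2}
For even $p$, Algorithm 3 solves \gcp{p}{2} in polynomial time.
\end{theorem}

\begin{proof}
\emph{Correctness.} We use induction on $|V|$. By Lemma~\ref{lem:local}(iii), the set $A\setminus I$ has the same independent subsets in $G$ and in $G/S$. Let $U$ be any one of them. By~(i), only its edges in $\delta(S)$ can conflict with edges of $I$, and by~(ii) it has at most one such edge. So a heaviest independent extension of $U$ by edges of $I$ is $U\cup M_e$ if $U\cap\delta(S)=\{e\}$, and $U\cup M$ if $U\cap\delta(S)=\emptyset$. In both cases, its $w$-weight is
\[
w'(U)+w(M).
\]
The second term does not depend on $U$, and the recursive call maximizes the first. Every independent subset of $A$ extends some such $U$, so the output is optimal.

\emph{Running time.} In Step~1, start with $S=V$. The current set $S$ has a thin proper subset if and only if, for some distinct $u,v,x\in S$, a minimum cut between $\{u,v\}$ and $(V\setminus S)\cup\{x\}$ has at most $p+1$ edges. While such a cut exists, replace $S$ by the side containing $u$ and $v$. This happens fewer than $|V|$ times.

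For Step~2, take the graph $(S,I)$ and split each vertex whose degree in $G$ is not $p+1$ into one copy per incident edge. By Lemma~\ref{lem:local}(i), the independent subsets of $I$ are exactly the matchings of the resulting graph. So $M$ is a maximum-weight matching, and so is $M_e$ once the edges conflicting with $e$ are deleted.

Each call makes at most one recursive call, on a graph with fewer vertices. It multiplies the largest absolute weight by at most $|E|+1$, so all weights have polynomially many bits.
\end{proof}

\begin{remark}
Matching is inherent in the problem. If $p=2$ and $G$ is a $3$-edge-connected cubic graph in which every cut of size $3$ isolates a vertex, then the independent sets are exactly the matchings of $G$.
\end{remark}

\section{Conclusion}

Both two-failure cases of Theorem~\ref{thm:main} come down to parity. Parity along cycles and paths describes all conflicts in \scp{1}{2}, and the parity of cut sizes lets us uncross conflicts in \gcp{p}{2} for even $p$. Our argument does not settle \gcp{p}{2} for odd $p\ge3$, since Lemma~\ref{lem:uncross} fails there. To see this, take a $4$-cycle with $(p+1)/2$ parallel copies of each edge, and let $S$ consist of two adjacent vertices. Then the edges inside $S$ conflict with the edges inside $V\setminus S$.

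\end{document}
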